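\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Beck}{\preccurlyeq_{\mathcal B}}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Becker embeddings and classification by CLI group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 54H05; Secondary 03C75, 22A05}
\keywords{Polish group, CLI group, non-Archimedean group, Becker embedding, pinned equivalence relation, Borel reducibility}

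\begin{abstract}
Lupini and Panagiotopoulos found a dynamical condition which prevents an orbit equivalence relation from being classified by a CLI group action on any invariant comeager set. We prove the converse for all orbit equivalence relations that are classifiable by countable structures, and so for all actions of non-Archimedean Polish groups. We also show that a Borel orbit equivalence relation in this class is classifiable by a CLI group action if and only if it is pinned. Both results come from a construction of a CLI group which classifies the countable models of a given infinitary sentence with no uncountable model.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the difficulty of a classification problem is to ask which groups are needed to describe its invariants. An equivalence relation is \emph{classifiable by countable structures} if it is Borel reducible to the orbit equivalence relation $E_H^Y$ of a continuous action of a non-Archimedean Polish group $H$ on a Polish space $Y$. It is \emph{CLI-classifiable} if one can instead take $H$ to be a \emph{CLI group}, that is, a Polish group with a compatible complete left-invariant metric.

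There are two standard ways to show that a relation is not CLI-classifiable. The first uses forcing: by a theorem of Hjorth \cite{Hjorth99}, CLI-classifiable relations are \emph{pinned} in the sense of Kanovei \cite{Kanovei}. The second is dynamical. For points $x,y$ of a Polish $G$-space $X$, write $x\Beck y$ if $g_ny\to x$ for some right Cauchy sequence $(g_n)$ in $G$. This relation of \emph{Becker embeddability} originates in \cite{Becker}. Lupini and Panagiotopoulos \cite[Theorem 2.9]{LP} proved that, if every invariant dense $G_\delta$ set contains points $x\Beck y$ from different orbits, then the restriction of $E_G^X$ to such a set is never CLI-classifiable. It is natural to ask whether these two tests miss anything.

\begin{problem}\label{problem}
Suppose that a Polish $G$-space does not satisfy the criterion of Lupini and Panagiotopoulos. Is its orbit equivalence relation CLI-classifiable on an invariant dense $G_\delta$ set? Is every pinned Borel orbit equivalence relation CLI-classifiable?
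\end{problem}

For classification by countable structures, the corresponding converse is Hjorth's dichotomy for turbulence \cite{Hjorth02}. In the CLI setting, the closest results concern a single group. Gao \cite{Gao98} showed that the automorphism group of a countable structure is CLI exactly when its Scott sentence has no uncountable model, and Thompson \cite{Thompson} characterized CLI groups by a forcing property of all their actions. More recently, Allison and Panagiotopoulos \cite{AP21,AP24} found finer obstructions, which divide the CLI-classifiable relations into $\omega_1$ many levels. We know of no earlier result which produces a classifying CLI group from the absence of an obstruction. The difficulty is that this group need not resemble the acting group or any stabilizer. By \cite{AP24}, no single group can serve in all cases.

Our main result answers both questions in Problem \ref{problem} affirmatively for every orbit equivalence relation which is classifiable by countable structures. For such relations, Theorem \ref{thm:main} shows that the criterion of \cite{LP} is \emph{necessary as well as sufficient}. It also shows that the criterion rules out reductions to any pinned relation. Theorem \ref{thm:borel} shows that, if the relation is Borel, then it is CLI-classifiable on the whole space if and only if it is pinned. When $G$ is non-Archimedean, this holds if and only if, in some finer Polish topology for the action, $\Beck$ relates only points of the same orbit.

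These theorems are deduced from a uniform counterpart of Gao's result, Theorem \ref{thm:sentence}: if a sentence of $\mathcal L_{\omega_1\omega}$ has no uncountable model, then isomorphism of its countable models is CLI-classifiable. The classifying group consists of the automorphisms of a countable structure $N$ which asymptotically preserve a scale on certain subsets of $N$. The construction of $N$ is in the spirit of Fra\"{\i}ss\'e limits of embeddings with retractions; see \cite{Kubis}. The well-foundedness which makes the group complete is of the kind studied by Deissler \cite{Deissler} and Malicki \cite{Malicki}. We also rely on a theorem of Gregory \cite{Gregory} and on Nash-Williams' theory of better-quasi-orders.

We do not settle Problem \ref{problem} for all Polish group actions. Our construction uses countable sets of invariants in an essential way, and the turbulent case remains open.

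Two sections follow. Section \ref{sec:sentences} contains the construction of the group. In Section \ref{sec:converse} we apply it to Polish $G$-spaces and to an equivalence relation introduced by Shani \cite{Shani}. Throughout, trees are countable and rooted, $|z|$ is the height of a node $z$, and $z\res i$ is its ancestor of height $i\le|z|$. Each node counts as its own ancestor and descendant. A \emph{subtree} is a nonempty set closed under ancestors, and a tree is \emph{pruned} if each node has a child. Tuples of integers are compared coordinatewise.

\section{Sentences without uncountable models}\label{sec:sentences}

In this section $\mathcal L$ is a countable relational language and $\varphi$ is a sentence of $\mathcal L_{\omega_1\omega}$ with no uncountable model. We attach a tree $\Lambda(M)$ to each model $M$ of $\varphi$ with universe $\omega$. We then label one fixed tree $N$ by finite subsets of $\Lambda(M)$. The classification will follow from three facts:
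\begin{enumerate}
\item a certain group $H$ of automorphisms of $N$ is CLI (Lemma \ref{lem:cli});
\item for each $M$ one can choose a \emph{rich} labeling of $N$ in a Borel way (Lemma \ref{lem:exist});
\item any two rich labelings for the same $M$ differ by an element of $H$ (Proposition \ref{prop:unique}).
\end{enumerate}

\subsection{The tree of a model}\label{sbs:tree}

Gregory's theorem \cite[Theorem 3.1]{Gregory} says that a sentence in a countable admissible fragment $F$ has an uncountable model if and only if one of its models has a proper $F$-elementary extension. We can therefore fix a countable fragment $F$ containing $\varphi$ such that
\begin{equation}\label{eq:onto}
\text{every $F$-elementary embedding between models of $\varphi$ is surjective.}
\end{equation}

List the formulas of $F$ as $\psi_0,\psi_1,\dots$, possibly with repetitions, so that the free variables of $\psi_n$ are among $x_0,\dots,x_n$. For a finite or infinite sequence $\bar a$ in a model, let $\tp(\bar a)$ be the binary sequence of the same length whose $n$-th term is the truth value of $\psi_n(a_0,\dots,a_n)$. Let $P\subseteq2^\omega$ be the set of all $\tp(\bar a)$, where $\bar a$ enumerates a model of $\varphi$, possibly with repetitions. By Henkin's construction $P$ is $G_\delta$: apart from closed conditions, one only requires true disjunctions and true existential formulas to have witnesses. By \eqref{eq:onto}, if $\bar a$ is a sequence in a model $M$ of $\varphi$ and $\tp(\bar a)\in P$, then $\bar a$ enumerates $M$.

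Write $P=\bigcap_kO_k$ with the sets $O_k$ open and decreasing. Call a finite tuple $\bar a$ \emph{$k$-good} if all infinite extensions of $\tp(\bar a)$ lie in $O_k$. Every tuple in $M$ has $k$-good proper extensions, since it begins an enumeration of $M$. Let $\Lambda(M)$ be the tree whose nodes of height $k$ are the chains $\bar a_1\subsetneq\dots\subsetneq\bar a_k$ of tuples in $M$, each an initial segment of the next, with $\bar a_i$ $i$-good. The \emph{entries} of such a node are those of $\bar a_k$. This tree is pruned, and the union of any branch enumerates $M$. Its $k$-th level is denoted by $\Lambda_k$.

Let $b,y\in\Lambda(M)$ with $|b|<|y|=k$. A \emph{chart} for $(b,y)$ is a $k$-good tuple $\bar c$ of length at least $k$, together with a choice, for each entry of $b$ and of $y$, of a position of $\bar c$ which holds that entry. The \emph{code} of the chart records $\tp(\bar c)$, the chosen positions, the lengths of the tuples in $b$ and in $y$, and the type of the last tuple of $y$. A code \emph{extends} another if the data about $b$ are the same and the remaining data are end-extended. If $y'$ is a child of $y$, then any chart for $(b,y)$ can be prolonged to a chart for $(b,y')$ whose code extends the given one.

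Fix an enumeration of all possible codes. By recursion on $k$, let $\kappa(b,y)$ be the first code of a chart for $(b,y)$ which extends $\kappa(b,y\res(k-1))$; the last requirement is dropped when $k=|b|+1$. Put $v(b,y)=0$ if $b$ is an ancestor of $y$. Otherwise let $v(b,y)$ be one plus the index of $\kappa(b,y)$. Finally, set
\[
\vec v(b,y)=\bigl(v(b,y\res i)\bigr)_{|b|<i\le|y|}.
\]
An isomorphism of models induces an isomorphism of their trees which preserves $v$.

\begin{definition}
Let $j<k$. A tuple $s=(s_i)_{j<i\le k}$ of natural numbers is \emph{terminal} if, for every model $M$ of $\varphi$ and every $y\in\Lambda_k$, the set $\{b\in\Lambda_j:\vec v(b,y)\le s\}$ is finite.
\end{definition}

\begin{lemma}\label{lem:terminal}
For every $j$ and every infinite sequence $(s_i)_{i>j}$ of natural numbers, there is $k>j$ such that $(s_i)_{j<i\le k}$ is terminal.
\end{lemma}

\begin{proof}
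Call a code \emph{decided} if the recorded $\tp(\bar c)$ asserts, for each entry of $b$, that it equals some entry of $y$. A decided code and $y$ together determine $b$. Extensions of decided codes are decided.

Consider the sequences $(\kappa(b,y\res i))_{j<i\le k}$, arising in any model with $|b|=j$ and $|y|=k$, whose $i$-th term is undecided and has index less than $s_i$ for every $i$. They form a finitely branching tree. Suppose there is no such sequence for some $k$. If $\vec v(b,y)\le(s_i)_{j<i\le k}$, then either $b=y\res j$, or $\kappa(b,y)$ is one of finitely many decided codes. So this $k$ is as required.

Otherwise K\"onig's lemma gives undecided codes $\kappa_i$, for $i>j$, each extending the previous one and each the code of an actual chart. The union of the recorded types of the charts lies in every $O_i$. Hence it equals $\tp(\bar c)$ for an enumeration $\bar c$ of some model $M'$ of $\varphi$. For the same reason the union $q$ of the recorded types of the nodes $y$ belongs to $P$.

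Let $\bar y$ be the sequence read off from $\bar c$ at the positions recorded for the entries of the nodes $y$. Then $\tp(\bar y)=q$. Indeed, after a substitution of variables, a formula about $\bar y$ becomes a formula about $\bar c$. For large $i$ both truth values are recorded in $\kappa_i$, and they agree because $\kappa_i$ comes from an actual chart. It follows that $\bar y$ enumerates $M'$. In particular, each position recorded for $b$ holds an entry of $\bar y$. These finitely many equalities are recorded in some $\kappa_i$, which is then decided. This is a contradiction.
\end{proof}

\subsection{Scaffolds and labelings}

\begin{definition}
A \emph{scaffold} is a pruned tree with a natural number $w(z,d)$ assigned to each pair of nodes with $|z|<|d|$, such that $w(z,d)=0$ when $z$ is an ancestor of $d$. We write $\vec w(z,d)=(w(z,d\res i))_{|z|<i\le|d|}$. A \emph{morphism} of scaffolds is a map which preserves heights and ancestors and does not increase $w$.

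A \emph{labeling} of a scaffold in $\Lambda(M)$ assigns to each node $z$ a finite set $\xi(z)\subseteq\Lambda_{|z|}$, nonempty for the root, such that
\begin{equation}\label{eq:label}
\text{if $|z|<|d|$ and $b\in\xi(z)$, then $\vec v(b,y)\le\vec w(z,d)$ for some $y\in\xi(d)$.}
\end{equation}
\end{definition}

When $z$ is an ancestor of $d$, condition \eqref{eq:label} says that each element of $\xi(z)$ has a descendant in $\xi(d)$. In particular all labels are nonempty. The composition of a labeling with a morphism is again a labeling.

An \emph{exhaustion} of $\Lambda(M)$ is a sequence $D$ of nonempty finite sets $D_i\subseteq\Lambda_i$ such that each element of $D_i$ has a child in $D_{i+1}$, and each node of $\Lambda(M)$ has a descendant in some $D_i$. Let $D_{[n]}$ be the set of ancestors of elements of $D_n$. These finite subtrees increase to $\Lambda(M)$. An assignment $\xi$ of sets $\xi(z)\subseteq\Lambda_{|z|}$ is \emph{$(D,n)$-tame} if
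\[
\xi(z)\subseteq D_{[n]}\ \text{ for }|z|<n,\qquad \xi(z)=D_{|z|}\ \text{ for }|z|\ge n.
\]
Such an assignment is also $(D,n+1)$-tame. It automatically satisfies \eqref{eq:label} when $|d|\ge n$, since $b$ then has a descendant in $\xi(d)$.

The next lemma replaces an arbitrary labeling by a tame one while keeping its small labels. The important point is that $n$ depends neither on the scaffold nor on the labeling.

We use the following facts about better-quasi-orders (bqos); see \cite{Pequignot}. The order $\omega$ and all finite quasi-orders are bqos. Finite products of bqos are bqos, and so is the pullback of a bqo along any map. Every subset $Y$ of a bqo has a finite subset $Y_0$ such that each element of $Y$ lies above an element of $Y_0$. Finally, the subsets of a bqo form a bqo when $Y\le Z$ means that each element of $Z$ lies above an element of $Y$. This is Nash-Williams' power set theorem, applied to the complements of the upward closures.

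\begin{lemma}\label{lem:replace}
Let $A$ be a finite subtree of $\Lambda(M)$ and let $D$ be an exhaustion. There is $n$ with the following property. For every labeling $\xi$ of any scaffold in $\Lambda(M)$, the same scaffold has a $(D,n)$-tame labeling $\zeta$ such that $\zeta(z)=\xi(z)$ whenever $\xi(z)\subseteq A$.
\end{lemma}

\begin{proof}
Let $j$ be the height of $A$. Put $b^*=b$ for $b\in A$, and let $b^*$ be one fixed new symbol for all $b\notin A$. We define a bqo $\preceq$ on $\Lambda_i$ for $i=j,j-1,\dots,0$. For $b\in\Lambda_i$ and $i<k\le j$, let
\[
Y_k(b)=\{(\vec v(b,y),y):y\in\Lambda_k\},
\]
which is a subset of the bqo $\omega^{k-i}\times(\Lambda_k,\preceq)$. Declare $b'\preceq b$ if $(b')^*=b^*$ and $Y_k(b')\le Y_k(b)$ for all $i<k\le j$. By the facts above this is a bqo. It has two properties:
\begin{itemize}
\item[(a)] if $b\in A$, then $b'\preceq b$ if and only if $b'=b$;
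\item[(b)] if $b'\preceq b$ and $|b|<|y|\le j$, then $\vec v(b',y')\le\vec v(b,y)$ for some $y'\preceq y$.
\end{itemize}
Next, for $k=0,1,\dots,j$ in turn, choose a finite set $W_k$ with $A\cap\Lambda_k\subseteq W_k\subseteq\Lambda_k$ such that
\begin{itemize}
\item[(c)] if $i<k$, $b\in W_i$ and $y\in\Lambda_k$, then $\vec v(b,y')\le\vec v(b,y)$ for some $y'\in W_k$ with $y'\preceq y$.
\end{itemize}
This is possible because each of the finitely many sets $Y_k(b)$ involved is a subset of a bqo. Fix $n>j$ such that $D_{[n]}$ contains $W_0,\dots,W_j$.

Given $\xi$, define
\[
\zeta(z)=\begin{cases}
\{b'\in W_{|z|}: b'\preceq b\text{ for some }b\in\xi(z)\}&\text{if }|z|\le j,\\
D_{[n]}\cap\Lambda_{|z|}&\text{if }j<|z|<n,\\
D_{|z|}&\text{if }|z|\ge n.
\end{cases}
\]
This assignment is $(D,n)$-tame. By (a), it agrees with $\xi$ wherever $\xi(z)\subseteq A$, and in particular at the root.

To check \eqref{eq:label}, let $|z|<|d|$ and $b'\in\zeta(z)$. If $|d|>j$, then $b'$ has a descendant in $\zeta(d)$ and we are done. If $|d|\le j$, pick $b\in\xi(z)$ with $b'\preceq b$, and then $y\in\xi(d)$ with $\vec v(b,y)\le\vec w(z,d)$. Applying (b) and then (c), we obtain $y''\preceq y'\preceq y$ with $y''\in W_{|d|}$ and
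\[
\vec v(b',y'')\le\vec v(b',y')\le\vec v(b,y)\le\vec w(z,d).
\]
Since $y''\in\zeta(d)$, the proof is complete.
\end{proof}

\subsection{The classifying group}

We build scaffolds $N_0\subseteq N_1\subseteq\cdots$ such that $N_t$ has finitely many branches and $w\le t$ on $N_t$. Let $N_0$ consist of a single branch.

Suppose $N_t$ is given. A \emph{link} of $N_t$ is a tree isomorphism $f\colon C\to C'$ between subtrees of $N_t$ of height at most $t$, which preserves $w$, and such that both $f$ and $f^{-1}$ extend to morphisms $N_t\to N_t$. There are finitely many links. Let $r_t$ be the number of nodes of $N_t$ of height at most $t$, and put $m_t=2^{(t+1)r_t}$.

To form $N_{t+1}$, attach $m_t$ copies of $N_t$ \emph{along} each link $f\colon C\to C'$. Each copy is given by an embedding $e\colon N_t\to N_{t+1}$ such that $e(z)=f(z)$ for $z\in C$ and $e(z)$ is a new node for $z\notin C$. Different copies have no new node in common. We call $N_t$ and these copies the \emph{parts} of $N_{t+1}$; each part is a subtree. On each part $w$ is inherited from $N_t$, which is consistent because links preserve $w$. For pairs which lie in no common part, set $w(z,d)=t+1$.

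\begin{lemma}\label{lem:retract}
There is a morphism $\pi\colon N_{t+1}\to N_t$ which is the identity on $N_t$. For each attached copy $e$, there is a morphism $\sigma\colon N_{t+1}\to N_t$ such that $\sigma\circ e$ is the identity.
\end{lemma}

\begin{proof}
Since $w\le t$ on $N_t$, a map $N_{t+1}\to N_t$ is a morphism as soon as it is one on each part. On a copy $e$ attached along $f$, let $\pi=\bar f\circ e^{-1}$, where $\bar f$ is a morphism extending $f$. This is the identity where the copy meets $N_t$.

Now fix $e$ and $f$, and let $g$ be a morphism extending $f^{-1}$. Put $\sigma=e^{-1}$ on this copy and $\sigma=g\circ\pi$ on all other parts. The two formulas agree on the range of $f$, which contains all the overlaps.
\end{proof}

Let $N=\bigcup_tN_t$, and let $\lev(z)$ be the least $t$ with $z\in N_t$. Only finitely many nodes of a given height have $\lev(z)\le t$. The group $\Aut(N)$ of tree automorphisms preserving $w$ is Polish in the topology of pointwise convergence.

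For $d\in N$ and a terminal tuple $s=(s_i)_{j<i\le|d|}$, we call
\[
Q(d,s)=\{z\in N:|z|=j,\ \vec w(z,d)\le s\}
\]
a \emph{cloud}. There are countably many clouds, and $hQ(d,s)=Q(hd,s)$ for $h\in\Aut(N)$. A cloud may be infinite, but by \eqref{eq:label} and the definition of terminal tuples,
\begin{equation}\label{eq:finite}
\textstyle\bigcup_{z\in Q}\xi(z)\text{ is finite for every cloud $Q$ and every labeling $\xi$ of $N$.}
\end{equation}

For $h\in\Aut(N)$ define $c(h)\colon N\to\mathbb R$ by
\[
c(h)(z)=\log(1+\lev(hz))-\log(1+\lev(z)).
\]
Then $c(gh)=c(g)\circ h+c(h)$ and $c(h^{-1})=-c(h)\circ h^{-1}$. Hence
\[
H=\{h\in\Aut(N):c(h)\res Q\in c_0(Q)\text{ for every cloud }Q\}
\]
is a subgroup of $\Aut(N)$. We give it the topology induced by the map $h\mapsto(h,(c(h)\res Q)_Q)$ into $\Aut(N)\times\prod_Qc_0(Q)$, where each $c_0(Q)$ has the supremum norm.

\begin{lemma}\label{lem:cli}
$H$ is a CLI Polish group.
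\end{lemma}

\begin{proof}
The map defining the topology has closed range, so $H$ is a Polish space. Suppose $g_n\to g$ and $h_n\to h$ in $H$, and let $Q$ be a cloud. Then $h_nQ=hQ$ for large $n$, and $c(g_n)\to c(g)$ uniformly on $hQ$. Also $c(g)\circ h_n\to c(g)\circ h$ uniformly on $Q$, because $c(g)$ vanishes at infinity on $hQ$. The formula for $c(gh)$ now shows that multiplication is continuous. Inversion is treated in the same way.

It remains to show that every right Cauchy sequence converges. Suppose $h_nh_m^{-1}\to1$ as $n,m\to\infty$. Then $h_n^{-1}d$ is eventually constant for each $d\in N$. We claim that $h_nz$ is also eventually constant for each $z\in N$.

Let $d_0,d_1,\dots$ be the nodes of the branch $N_0$. For each $i>|z|$, the sequence $w(h_nz,d_i)=w(z,h_n^{-1}d_i)$ has an eventual value $s_i$. By Lemma \ref{lem:terminal} there is $k$ such that $s=(s_i)_{|z|<i\le k}$ is terminal. Thus $h_nz$ lies in the cloud $Q=Q(d_k,s)$ for large $n$. Choose $m$ such that $h_mz\in Q$ and $|c(h_nh_m^{-1})|\le1$ on $Q$ for all $n\ge m$. Evaluating at $h_mz$, we see that $\lev(h_nz)$ is bounded. So $h_nz$ takes only finitely many values. For large $n,n'$ the element $h_nh_{n'}^{-1}$ fixes all of these values, whence $h_nz=h_{n'}z$. This proves the claim.

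Therefore $h_n\to h$ in $\Aut(N)$ for some $h$. For any cloud $Q$ we have $h_mQ=hQ$ for large $m$, and
\[
c(h_n)-c(h_m)=c(h_nh_m^{-1})\circ h_m.
\]
So $c(h_n)\res Q$ is Cauchy in $c_0(Q)$, and its limit is $c(h)\res Q$. Hence $h\in H$ and $h_n\to h$ in $H$.
\end{proof}

\subsection{Rich labelings}

Let $D$ be an exhaustion of $\Lambda(M)$. Let $n_D(t)$ be the largest $n\le t$ such that $|D_n|\le t+1$ and $v\le t$ on $D_{[n]}$. This function is nondecreasing and tends to infinity. Call a labeling of $N_t$ \emph{$D$-admissible} if it is $(D,n_D(t))$-tame. There are at most $m_t$ such labelings, since each is determined by at most $r_t$ subsets of sets of size at most $t+1$.

\begin{definition}
A labeling $\xi$ of $N$ is \emph{$D$-rich} if the following hold for every $t$:
\begin{enumerate}
\item $\xi\res N_t$ is $D$-admissible;
\item if $f\colon C\to C'$ is a link of $N_t$, and $\zeta$ is a $D$-admissible labeling of $N_t$ with $\zeta=\xi\circ f$ on $C$, then $\xi\circ e=\zeta$ for some copy $e$ attached along $f$.
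\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exist}
To each model $M$ of $\varphi$ with universe $\omega$ one can assign, in a Borel way, an exhaustion $D$ and a $D$-rich labeling $\xi_M$.
\end{lemma}

\begin{proof}
Choose any exhaustion $D$, and put $\xi(z)=D_{|z|}$ on $N_0$. Suppose that $\xi$ has been defined on $N_t$ and is $D$-admissible there. For each link $f$, consider the labelings $\zeta$ as in (2). There are at most $m_t$ of them. There is at least one, namely $\xi\circ\bar f$ for a morphism $\bar f$ extending $f$. Use them to label the copies attached along $f$, so that each one is used. This extends $\xi$ to an assignment on $N_{t+1}$ which is $(D,n)$-tame for $n=n_D(t)$, and which satisfies \eqref{eq:label} within each part.

We check \eqref{eq:label} for arbitrary $z,d\in N_{t+1}$ with $|z|<|d|$ and $b\in\xi(z)$. By tameness we may assume $|d|<n$. Let $i\le|d|$ be largest such that $z$ and $d\res i$ lie in a common part. Pick $y_0\in\xi(d\res i)$; if $i>|z|$, pick it with $\vec v(b,y_0)\le\vec w(z,d\res i)$. Since $d\res i$ and $d$ lie in a common part, $y_0$ has a descendant $y\in\xi(d)$. Both $b$ and $y$ belong to $D_{[n]}$. So for $\max(i,|z|)<i'\le|d|$ we have
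\[
v(b,y\res i')\le t<w(z,d\res i').
\]
Thus $\vec v(b,y)\le\vec w(z,d)$, and $\xi$ is a $D$-admissible labeling of $N_{t+1}$.

The tree $\Lambda(M)$ and the function $v$ depend on $M$ in a Borel way. Each choice above, including that of the successive sets $D_i$, is made from a fixed countable set. Taking the first suitable option each time gives a Borel assignment.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $D,D'$ be exhaustions of $\Lambda(M)$. If $\xi$ is $D$-rich and $\eta$ is $D'$-rich, then $\eta\circ h=\xi$ for some $h\in H$.
\end{proposition}

\begin{proof}
Let $A_0\subseteq A_1\subseteq\cdots$ be finite subtrees with union $\Lambda(M)$, where $A_0$ contains only the root. By Lemma \ref{lem:replace} there are $0=t_0<t_1<\cdots$ such that, for all $t\ge t_p$:
\begin{itemize}
\item $A_p$ has height at most $t$;
\item any labeling of $N_t$ can be replaced by a $D$-admissible one, and also by a $D'$-admissible one, without changing the labels contained in $A_p$.
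\end{itemize}
For $p=0$ the replacements $z\mapsto D_{|z|}$ and $z\mapsto D'_{|z|}$ will do. Let $p(t)$ be the largest $p$ with $t_p\le t$.

We construct maps $f_0\subseteq f_1\subseteq\cdots$ such that $f_t$ is a link of $N_t$, and $\eta(f_tz)=\xi(z)\subseteq A_{p(t)}$ for all $z$ in its domain. Let $f_0$ be the identity on the root. Suppose $f_t$ is given and $t$ is even. The set
\[
C=\{z\in N_t:\xi(z)\subseteq A_{p(t)}\}
\]
is a subtree of height at most $t$ which contains the domain of $f_t$. Choose a $D'$-admissible labeling $\zeta$ of $N_t$ which agrees with $\xi$ on $C$. Then $\zeta=\eta\circ f_t$ on the domain of $f_t$. Since $\eta$ is rich, there is a copy $e$ attached along $f_t$ with $\eta\circ e=\zeta$. Put $f_{t+1}=e\res C$. This map extends $f_t$ and satisfies $\eta\circ f_{t+1}=\xi$ on $C$. It is a link of $N_{t+1}$: with the notation of Lemma \ref{lem:retract}, it is extended by $e\circ\pi$, and its inverse is extended by $\sigma$. When $t$ is odd we apply the same step to $f_t^{-1}$, with the roles of $(\xi,D)$ and $(\eta,D')$ exchanged.

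The union $h=\bigcup_tf_t$ is an automorphism of $N$ with $\eta\circ h=\xi$. Suppose $\xi(z)\subseteq A_p$. Then $z$ belongs to the set $C$ at every even stage $t\ge\max(\lev(z),t_p)$. Using the first such stage, and arguing symmetrically for $hz$, we get
\[
\lev(hz)\le\max(\lev(z),t_p)+2,\qquad\lev(z)\le\max(\lev(hz),t_p)+2.
\]
Now let $Q$ be a cloud. By \eqref{eq:finite}, a single $A_p$ contains $\xi(z)$ for all $z\in Q$. All but finitely many $z\in Q$ satisfy $\lev(z)>t_p+2$, and for these $|\lev(hz)-\lev(z)|\le2$. Since $\lev$ is finite-to-one on $Q$, it follows that $c(h)\res Q\in c_0(Q)$. Hence $h\in H$.
\end{proof}

We can now classify the models of $\varphi$.

\begin{theorem}\label{thm:sentence}
If a sentence $\varphi$ of $\mathcal L_{\omega_1\omega}$ has no uncountable model, then isomorphism of the models of $\varphi$ with universe $\omega$ is CLI-classifiable.
\end{theorem}

\begin{proof}
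For $z\in N$, let $U_M(z)$ be the finite set of all entries of nodes in $\xi_M(z)$. Along any branch of $N$ these sets increase. Their union is $M$, because one can choose a branch of $\Lambda(M)$ through the labels.

Consider the finite substructure of $M$ on $U_M(z)$, expanded by the subsets $U_M(z\res i)$ for $i<|z|$. Isomorphism of finite structures is smooth, so its isomorphism type can be coded by a point $\theta_M(z)\in2^\omega$ which is Borel in $M$. The group $H$ acts continuously on $(2^\omega)^N$ by permuting coordinates. We show that $M\mapsto\theta_M$ is a reduction to this action.

An isomorphism $M'\to M$ carries $\xi_{M'}$ to a labeling in $\Lambda(M)$ which is rich for the transported exhaustion. Proposition \ref{prop:unique} then gives $h\in H$ with $\theta_{M'}\circ h=\theta_M$.

Conversely, suppose $\theta_{M'}\circ h=\theta_M$ with $h\in H$, and let $(d_k)$ be a branch of $N$. For each $k$ there is an isomorphism $U_M(d_k)\to U_{M'}(hd_k)$ which maps $U_M(d_i)$ onto $U_{M'}(hd_i)$ for all $i<k$. There are finitely many such maps for each $k$, so by K\"onig's lemma some of them form an infinite chain. Its union is an isomorphism $M\to M'$.
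\end{proof}

\section{Reducibility to CLI group actions}\label{sec:converse}

\subsection{Becker digraphs and pinned relations}

Let $X$ be a Polish $G$-space. Following \cite{LP}, we say that its \emph{Becker digraph contains only loops} if $x\Beck y$ implies $Gx=Gy$. In \cite{LP} the relation $\Beck$ is introduced by a game, and shown in Lemma 2.4 of that paper to agree with the definition we use.

An analytic equivalence relation $E$ on $X$ is \emph{pinned} if, whenever $\mathbb P$ is a forcing and $\tau$ is a $\mathbb P$-name for a point of $X$ with $\mathbb P\times\mathbb P\Vdash\tau_l\mathrel E\tau_r$, there is a ground model point $x$ with $\mathbb P\Vdash\tau\mathrel Ex$. Here $\tau_l$ and $\tau_r$ are the evaluations of $\tau$ by the two generic filters. A relation which is Borel reducible to a pinned relation is pinned, and all CLI-classifiable relations are pinned \cite[Section 17.1]{Kanovei}. The next lemma adapts Hjorth's proof of the latter fact.

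\begin{lemma}\label{lem:pinned}
Let $G$ be any Polish group. If the Becker digraph of a Polish $G$-space $X$ contains only loops, then $E=E_G^X$ is pinned.
\end{lemma}

\begin{proof}
Suppose $\mathbb P\times\mathbb P\Vdash\tau_l\mathrel E\tau_r$. For each open neighborhood $W$ of $1$ in $G$, the conditions $q$ with $(q,q)\Vdash\tau_l\in W\tau_r$ are dense. To see this, choose an open neighborhood $V$ of $1$ with $VV^{-1}\subseteq W$. Below any $(p,p)$, some $(q,q')$ forces $\tau_l\in Vg\tau_r$ for a fixed $g$ from a countable dense subset of $G$. Comparing two mutually generic filters containing $q$ with a third one containing $q'$, we get $(q,q)\Vdash\tau_l\in W\tau_r$ by absoluteness.

Let $W_n$ be the open ball of radius $2^{-n}$ about $1$ in a right-invariant metric. Take countable elementary submodels $\mathfrak M_0\in\mathfrak M_1$ of a large $H_\lambda$ containing all these objects. Let $K\in\mathfrak M_1$ be a filter generic over $\mathfrak M_0$, and put $x=\tau/K\in\mathfrak M_1$. Choose a decreasing sequence of conditions $p_n\in K$ such that $(p_n,p_n)\Vdash\tau_l\in W_n\tau_r$, and such that $p_n$ forces $\tau$ into a basic open set $U_n$ of diameter at most $2^{-n}$. Then $x\in U_n$.

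Choose filters $K_n\ni p_n$ which are pairwise mutually generic over $\mathfrak M_1$, and put $y_n=\tau/K_n$. Both $K_n$ and $K_{n+1}$ contain $p_n$, so $y_{n+1}\in W_ny_n$. Also $y_n\in U_n$, so $y_n\to x$. Therefore $x\Beck y_0$, and hence $x\mathrel Ey_0$. By analytic absoluteness this holds in $\mathfrak M_1[K_0]$, so by elementarity some condition forces $\tau\mathrel Ex$. Since $\tau_l\mathrel E\tau_r$ is forced, every condition forces $\tau\mathrel Ex$.
\end{proof}

\subsection{The tree of an orbit}

In this subsection $G$ is non-Archimedean, and $X$ is a Polish $G$-space for which $E=E_G^X$ is Borel. Fix a neighborhood basis $G=G_0\ge G_1\ge\cdots$ of open subgroups and a countable dense subgroup $\Gamma$. Recall from \cite[Theorem 7.1.2]{BK} that the orbit equivalence relation of a Polish group action is Borel if and only if the stabilizer map $x\mapsto G_x$ is Borel. In that case the relation $x'\in Vx$ is Borel for each open $V\subseteq G$.

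For $x\in X$, let $\cT(x)$ be the tree with nodes $(k,G_ku)$ for $u\in Gx$, in which $(k+1,G_{k+1}u)$ is a child of $(k,G_ku)$. We regard it as a structure with the child relation and with one unary predicate for each basic open set $U\subseteq X$. This predicate holds of $(k,G_ku)$ when $G_ku$ meets $U$. Each node has the form $(k,G_k\gamma x)$ with $\gamma\in\Gamma$, and equality of two such nodes is a Borel condition on $x$. So we may also view $\cT$ as a Borel map into the structures with universe $\omega$. This is a version of the Scott analysis of the action.

\begin{lemma}\label{lem:orbit-tree}
\leavevmode
\begin{enumerate}
\item Any isomorphism $\cT(x)\to\cT(y)$ is the identity. Thus each $\cT(x)$ is rigid, and $\cT(x)\cong\cT(y)$ if and only if $x\mathrel Ey$.
\item There is a sentence $\varphi$ of $\mathcal L_{\omega_1\omega}$ whose countable models are exactly the copies of the structures $\cT(x)$.
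\item If $E$ is pinned, then $\varphi$ has no uncountable model.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say that a Borel set $B\subseteq X$ is \emph{large} at the node $(k,G_ku)$ if $\{g\in G_k:gu\in B\}$ is nonmeager. This does not depend on the choice of $u$. A basic open set is large at a node exactly when its predicate holds there. A countable union is large at a node exactly when one of its terms is. The complement of $B$ is large at a node exactly when $B$ fails to be large at some descendant of that node. By induction on $B$, isomorphisms preserve largeness. The orbit $G_ku$ is Borel, and $(k,G_ku)$ is the only node of height $k$, in any of our trees, at which it is large. So isomorphisms fix every node.

(2) Let $B$ be the set of pairs $(\mathfrak A,\beta)$, with $\mathfrak A$ a structure on $\omega$ and $\beta\in\omega^\omega$, such that for some $x$ some isomorphism $\cT(x)\to\mathfrak A$ carries the branch $(k,G_kx)_k$ to $\beta$. By (1), and since $\bigcap_kG_kx=\{x\}$, both $x$ and the isomorphism are unique. Hence $B$ is Borel by the Lusin--Souslin theorem.

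The map $g\mapsto(k,G_kgx)_k$ from $G$ to the space of branches of $\cT(x)$ is continuous. It sends each coset $G_kg$ onto a dense subset of a nonempty open set, so preimages of closed nowhere dense sets are nowhere dense. Its range is therefore nonmeager. It follows that $\mathfrak A$ is a copy of some $\cT(x)$ if and only if $\mathfrak A$ is a pruned tree and the section $B_{\mathfrak A}$ is nonmeager in its space of branches. This is a Borel condition by the Montgomery--Novikov theorem \cite[Theorem 16.1]{Kechris}. The L\'opez-Escobar theorem now provides $\varphi$, to which we add the requirement that the universe be infinite.

(3) Let $\mathfrak A$ be any model of $\varphi$, and let $\mathbb P$ be the L\'evy collapse of its universe to $\omega$. By Shoenfield's theorem, (2) and the last assertion of (1) remain true in forcing extensions. So there is a name $\tau$ with $\mathbb P\Vdash\cT(\tau)\cong\mathfrak A$, and $\mathbb P\times\mathbb P\Vdash\tau_l\mathrel E\tau_r$. As $E$ is pinned, there is a ground model point $x$ with $\mathbb P\Vdash\cT(x)\cong\mathfrak A$. The isomorphism is unique by rigidity, so by the homogeneity of $\mathbb P$ it belongs to the ground model. Hence $\mathfrak A$ is countable.
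\end{proof}

\subsection{The converse of the Becker criterion}

We first treat Borel relations, where no points need to be discarded.

\begin{theorem}\label{thm:borel}
Let $G$ be a Polish group and $X$ a Polish $G$-space. Suppose that $E_G^X$ is Borel and classifiable by countable structures. Then the following are equivalent:
\begin{enumerate}
\item $E_G^X$ is CLI-classifiable;
\item $E_G^X$ is pinned.
\end{enumerate}
If $G$ is non-Archimedean, these are also equivalent to:
\begin{enumerate}
\item[(3)] $X$ has a finer Polish topology in which the action is continuous and the Becker digraph contains only loops.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Hjorth's theorem. The implication (3)$\Rightarrow$(2) follows from Lemma \ref{lem:pinned}, since a finer Polish topology has the same Borel sets.

Suppose that $G$ is non-Archimedean and (2) holds. By Lemma \ref{lem:orbit-tree}, the map $\cT$ reduces $E_G^X$ to isomorphism of the models of a sentence $\varphi$ with no uncountable model. Theorem \ref{thm:sentence} gives (1).

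To prove (3), choose a fragment $F$ satisfying \eqref{eq:onto} for $\varphi$. For $\psi\in F$, $k_i\in\omega$ and $\gamma_i\in\Gamma$, the set
\[
\bigl\{u\in X:\cT(u)\models\psi\bigl((k_1,G_{k_1}\gamma_1u),\dots,(k_r,G_{k_r}\gamma_ru)\bigr)\bigr\}
\]
is Borel and invariant under an open subgroup of $G$, and so is its complement. Countably many such sets can be made open in a finer Polish topology for which the action is still continuous \cite[Section 4.3]{Gao09}. Suppose that $g_ny\to x$ in this topology, with $(g_n)$ right Cauchy. Each sequence of cosets $G_k\gamma g_n$ is eventually constant, so we may put
\[
\iota(k,G_k\gamma x)=(k,G_k\gamma g_ny)\quad\text{for large }n.
\]
Since the sets displayed above are clopen, $\iota$ is a well-defined $F$-elementary embedding $\cT(x)\to\cT(y)$. It is surjective by \eqref{eq:onto}, and so $Gx=Gy$.

It remains to prove (2)$\Rightarrow$(1) for arbitrary $G$. By a theorem of Friedman \cite[Theorem 1.5]{Friedman}, a Borel equivalence relation which is classifiable by countable structures reduces to an iterated Friedman--Stanley jump of equality. Thus $E_G^X$ reduces to a Borel orbit equivalence relation $E'$ of $S_\infty$. By a theorem of Kechris and Macdonald \cite{KM} (see also \cite[Proposition 2.7]{CMR}), an orbit equivalence relation which reduces to a Borel equivalence relation $E'$ is Borel bireducible with the restriction of $E'$ to an invariant Borel set. In our case this restriction is pinned and Borel. After a change of topology it is induced by a continuous action of $S_\infty$ on a Polish space. It is therefore CLI-classifiable by the non-Archimedean case.
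\end{proof}

We can now prove that the criterion of \cite{LP} is exact. The hypothesis of the next theorem holds automatically when $G$ is non-Archimedean, and $E_G^X$ is not assumed to be Borel.

\begin{theorem}\label{thm:main}
Let $G$ be a Polish group and $X$ a Polish $G$-space such that $E_G^X$ is classifiable by countable structures. Then exactly one of the following holds:
\begin{enumerate}
\item every invariant dense $G_\delta$ subset of $X$ contains points $x,y$ from different orbits with $x\Beck y$;
\item $E_G^C$ is CLI-classifiable for some invariant dense $G_\delta$ subset $C$ of $X$.
\end{enumerate}
In the first case, $E_G^C$ is not pinned for any invariant dense $G_\delta$ subset $C$ of $X$.
\end{theorem}

\begin{proof}
The two alternatives are incompatible by \cite[Theorem 2.9]{LP}.

We recall why $E_G^X$ is Borel on some invariant dense $G_\delta$ set $X_0$. For open $V\subseteq G$ the set $\{x:G_x\cap V\ne\emptyset\}$ is analytic. So the stabilizer map is Baire measurable, and hence Borel on a dense $G_\delta$ set $B$. Let $X_0$ be the invariant dense $G_\delta$ set of those $x$ such that $gx\in B$ for comeager many $g$. For $x\in X_0$, the group $G_x$ meets $V$ if and only if, for comeager many $g$, we have $gx\in B$ and $G_{gx}\cap gVg^{-1}\ne\emptyset$. Thus the stabilizer map is Borel on $X_0$, and so is the orbit equivalence relation.

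If $E_G^C$ is pinned for an invariant dense $G_\delta$ set $C$, then $E_G^{C\cap X_0}$ is pinned and Borel, so (2) holds by Theorem \ref{thm:borel}. This proves the last assertion. Finally, if (1) fails, then the Becker digraph of some such $C$ contains only loops. By Lemma \ref{lem:pinned} the relation $E_G^C$ is pinned, and again (2) holds.
\end{proof}

\subsection{An application}

Shani \cite{Shani} introduced the relation $E_\Pi$. Its domain consists of the double sequences $(x_{n,i})$ in $2^\omega$ such that $x_{n,i}$ is computable from $x_{n+1,j}$ for all $n,i,j$. Two double sequences are equivalent if they determine the same sets $A_n=\{x_{n,i}:i\in\omega\}$. Shani proved that $E_\Pi$ is pinned. He also proved that it reduces neither to the countable power of the universal countable Borel equivalence relation $E_\infty$, nor to any of the jumps $E_\infty^{[\Gamma]}$ of Clemens and Coskey, which are the most natural CLI-classifiable candidates.

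\begin{corollary}
The relation $E_\Pi$ is CLI-classifiable.
\end{corollary}

\begin{proof}
Code the sequence $(A_n)$ by a structure whose universe is the disjoint union of the sets $A_n$, with unary predicates giving the index $n$ and the digits of each element. This reduces $E_\Pi$ to isomorphism of the models of the following sentence: the sets $A_n$ are nonempty and partition the universe, distinct elements of $A_n$ code distinct reals, and each element of $A_n$ is computable from each element of $A_{n+1}$. A real computes only countably many reals, so this sentence has no uncountable model. Theorem \ref{thm:sentence} applies.
\end{proof}

We do not know whether the assumption of classifiability by countable structures can be removed from Theorem \ref{thm:main}, or from the equivalence of (1) and (2) in Theorem \ref{thm:borel}. By Hjorth's dichotomy \cite{Hjorth02}, any counterexample would have a turbulent action reducing to it.

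\end{document}
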